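\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=*}

\theoremstyle{plain}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
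\newcommand{\bS}{\mathbf{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\modmod}{/\!\!/}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\RHom}{RHom}

\title{Homotopy invariant localizing invariants without cdh descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a localizing invariant of stable $\infty$-categories which is $\A^1$-invariant and preserves filtered colimits, but which fails nil-invariance, Milnor excision and cdh descent on ordinary schemes.
We also construct such invariants of $k$-linear categories, for every imperfect field $k$.
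The latter distinguish $k$ from a finite local algebra with residue field $k$, and fail descent for the blow-up of an integral plane curve at a rational point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\parskip 0.6em

\section*{Introduction}

Homotopy K-theory $\KH$ is obtained from algebraic K-theory by forcing $\A^1$-invariance.
This one modification also repairs the failure of excision and of descent for blow-ups, by theorems of Weibel \cite{Wei}, Haesemeyer \cite{Hae} and Cisinski \cite{Cis}:

\begin{thm}\label{thm:KH}\leavevmode
\begin{enumerate}
\item $\KH$ inverts every surjection of rings with nilpotent kernel.
\item $\KH$ sends Milnor squares of rings to cartesian squares.
\item $\KH$ sends abstract blow-up squares of finite-dimensional noetherian schemes to cartesian squares.
\end{enumerate}
\end{thm}

Periodic cyclic homology in characteristic zero, which is also $\A^1$-invariant, behaves in the same way \cite{Goo,CQ,LT}.
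Every cohomology theory represented in the stable motivic homotopy category satisfies (iii) \cite{Cis}.
Without $\A^1$-invariance, the known excision theorems require a closed subscheme to be replaced by the tower of its infinitesimal thickenings.
For K-theory of schemes, descent in this form is due to Kerz, Strunk and Tamme \cite{KST}.
Bachmann, Khan, Ravi and Sosnilo \cite{BKRS} treat stacks and general localizing invariants.

This raises the question of whether Theorem~\ref{thm:KH} is formal: does $\A^1$-invariance of a localizing invariant make the thickenings unnecessary?
We show that it does not.

\begin{defn}
Let $R$ be a commutative ring or the sphere spectrum $\bS$.
\begin{enumerate}
\item A \emph{localizing invariant over $R$} is a functor $E$, from small idempotent-complete $R$-linear stable $\infty$-categories to a stable $\infty$-category, which carries exact sequences to exact triangles.
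It is \emph{finitary} if it preserves filtered colimits.
\item It is \emph{$\A^1$-localizing} if moreover $E(\sC)\to E(\sC\otimes_R\Perf(R[t]))$ is invertible for all $\sC$.
Here $\bS[t]=\Sigma^\infty_+\mathbf{N}$.
\end{enumerate}
\end{defn}

\begin{exam}\label{exam:coeff}
For a $\Z$-linear category $\sD$, let $\KH(\sD)=|\K(\sD\otimes_\Z\Perf(\Z[\Delta^\bullet]))|$, where $\K$ is nonconnective K-theory.
Tensoring with a fixed category preserves exact sequences and filtered colimits.
Therefore $\KH(\sD\otimes_\bS-)$ is a finitary $\A^1$-localizing invariant over $\bS$.
If $\sD$ is linear over a commutative ring $R$, then $\KH(\sD\otimes_R-)$ is one over $R$.
See \cite[Sect.~1]{Sos} for these facts.
\end{exam}

All our counterexamples have this form, with $\sD$ the bounded derived category of finitely generated modules over an artinian ring.
The first concerns invariants defined on all stable $\infty$-categories, which is the setting of \cite{BKRS}.

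\begin{thmX}[Failure of excision]\label{thm:A}
Let $p$ be a prime and $m\ge4$, and consider the finitary $\A^1$-localizing invariant
\[ E_m=\KH(\Db(\Z/p^m)\otimes_\bS-). \]
\begin{enumerate}
\item The map $\pi_0E_m(\Z/p^m)\to\pi_0E_m(\Z/p^{m-1})$ is not surjective, even after tensoring with $\Q$.
\item $E_4$ does not send the Milnor square
\[ \begin{tikzcd}
\Z\times_{\Z/p^2}\Z \ar{r}\ar{d} & \Z\ar{d}\\
\Z\ar{r} & \Z/p^2
\end{tikzcd} \]
to a cartesian square.
\item Let $X=\Spec(\Z\times_{\Z/p^2}\Z)$.
Then $E_4$ does not send the abstract blow-up square formed by the normalization of $X$ and its reduced singular point to a cartesian square.
\end{enumerate}
\end{thmX}

One might expect the situation to improve for dg categories over a field.
Our second result shows that counterexamples exist there too.

\begin{thmX}[Failure over a field]\label{thm:B}
Let $k$ be an imperfect field of characteristic $p$, and let $a\in k\setminus k^p$.
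Let $\sU$ be the universal finitary $\A^1$-localizing invariant over $k$.
\begin{enumerate}
\item The objects $\sU(k[y]/(y^p-a)^n)$, for $n\ge1$, are pairwise non-isomorphic.
\item The finite local algebra
\[ B=k[u,v]/(u^p-av^p+v^{p+1},\,v^{p+2}) \]
has residue field $k$, but $\sU(B)\to\sU(k)$ is not invertible.
\item The blow-up of the integral plane curve $X=\{u^p-av^p+v^{p+1}=0\}$ at the origin fits in a cartesian square
\[ \begin{tikzcd}
\Spec(k(a^{1/p})) \ar{r}\ar{d} & \A^1_k\ar{d}\\
\Spec(k)\ar{r} & X,
\end{tikzcd} \]
whose image under $\sU$ is not cartesian.
\item Every nonempty $k$-scheme $Y$ of finite type has a nilpotent thickening $Y\subset Y'$, of finite type over $k$ and admitting a retraction, for which $\sU(Y')\to\sU(Y)$ is not invertible.
\end{enumerate}
\end{thmX}

This leaves very few base rings over which nil-invariance could be automatic:

\begin{thmX}[Noetherian bases]\label{thm:C}
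Let $R$ be a noetherian commutative ring.
If every finitary $\A^1$-localizing invariant over $R$ inverts all square-zero extensions of finite projective commutative $R$-algebras, then $R$ is a finite product of perfect fields.
\end{thmX}

\begin{rem}
A localizing invariant is \emph{truncating} if it inverts $B\to\pi_0(B)$ for every connective algebra $B$.
Truncating invariants are nil-invariant by \cite[Cor.~3.5]{LT}, whose proof is linear over the base.
Hence the universal finitary $\A^1$-localizing invariant is not truncating over $\bS$, over $\Z$, or over an imperfect field.
\end{rem}

\begin{rem}
The failure in Theorem~\ref{thm:A}(ii) comes from a positive result.
For a non-zero-divisor $g$ in a commutative ring $S$, \emph{every} $\A^1$-localizing invariant satisfies
\[ E(S\times_{S/g}S)\simeq E(S)\times_{E(S/g^2)}E(S). \]
So there is a Mayer--Vietoris sequence, but it involves $S/g^2$ in place of $S/g$.
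See Corollary~\ref{cor:MV}.
\end{rem}

\begin{rem}
We do not settle the converse of Theorem~\ref{thm:C}.
In particular, this paper makes no claim about invariants over $\Q$ or over $\F_p$.
\end{rem}

\subsection*{Outline}

Sect.~\ref{sec:koszul} contains two results valid for all $\A^1$-localizing invariants.
Both are proven by blowing up until an equation becomes redundant.

Sect.~\ref{sec:coeff} contains the obstruction.
Objects of $\Db(\Z/p^m)\otimes_\Z\Perf(\Z/p^n)$ have an integer rank.
For $n\ge m$, homotopy invariance forces the rank to vanish on all of $\KH_0$.
For $n<m$, idempotent completion creates a new object, the diagonal bimodule, and it has rank one.
At an inseparable point of the affine line the same happens modulo $p$.

In Sect.~\ref{sec:absolute} we pass from $\Z$ to $\bS$ by means of ring structures on Moore spectra, and prove Theorem~\ref{thm:A}.
Theorems~\ref{thm:B} and \ref{thm:C} are proven in Sect.~\ref{sec:linear}.

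\subsection*{Related work}

The closest earlier result is due to Efimov \cite{Efi}, who proved that the universal finitary $\A^1$-localizing invariant over $\Q[x]$ is not truncating.
His proof uses the rigidity of localizing motives and a computation of refined periodic cyclic homology.
In that computation the origin of the affine line behaves like a disc of positive radius, and this picture guided our examples.
Theorem~\ref{thm:C} recovers his statement by an elementary argument.
A counterexample over $\Q[x]$ does not formally yield one over $\bS$ or over a field.
We are not aware of earlier counterexamples in either setting.

Tabuada and Van den Bergh \cite{TV} showed that $\A^1$-localizing invariants do have Gysin triangles on smooth schemes.
Gratz, Raedschelders, \v{S}penko and Stevenson \cite{GRSS} computed homotopy invariants of finite-dimensional algebras with a suitable grading, and asked what happens without one.
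Theorem~\ref{thm:B}(ii) shows that, over an imperfect field, such invariants need not agree on an algebra and on its semisimple quotient, even when that quotient is the ground field.
In the positive direction, Levy and Sosnilo \cite{LS} extended the nil-invariance of truncating invariants, such as $\KH$, to a class of nonconnective categories.

Several ingredients are borrowed.
Lemma~\ref{lem:graded} is the Swan--Weibel homotopy trick.
The use of blow-ups of Koszul algebras follows \cite{KST,Kha,BKRS}.
The splitting in Lemma~\ref{lem:diagonal} is an instance of a known phenomenon for complete intersections; compare \cite{Eis,DGI,Ste}.
The ring structures on Moore spectra are due to Burklund \cite{Bur}, and were applied to refined localizing invariants by Meyer and Wagner \cite{MW}.

\subsection*{Notation and conventions}

\begin{itemize}[leftmargin=*]
\item Tensor products are derived, and tensor products of categories are idempotent-complete.
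For an $R$-algebra $B$ we abbreviate $\sC\otimes_R\Perf(B)$ to $\sC\otimes_RB$ and $E(\Perf(B))$ to $E(B)$.
We say that $E$ \emph{inverts} $B\to B'$ if $E(B)\to E(B')$ is invertible.
\item Given $R\to S$, an $\A^1$-localizing invariant over $R$ restricts to one over $S$.
Conversely, if $E$ is one over $S$, then $E(-\otimes_RS)$ is one over $R$.
\item For elements $F_1,\dots,F_r$ of a commutative ring $S$, the Koszul dg algebra $S\modmod(F_1,\dots,F_r)$ is the exterior algebra on generators $\varepsilon_i$ of homological degree $1$, with $d\varepsilon_i=F_i$.
\item For a noetherian ring $C$, $\Db(C)$ is the bounded derived $\infty$-category of finitely generated modules.
For a dg algebra $\Lambda$, $\D(\Lambda)$ is the derived $\infty$-category of all modules.
\item The universal invariant $\sU$ is symmetric monoidal; see \cite{BGT} and \cite[Sect.~1]{Sos}.
\end{itemize}

\section{Koszul algebras and blow-ups}\label{sec:koszul}

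\subsection{Gradings}

\begin{lem}\label{lem:graded}
Let $S$ be a commutative ring and let $B=\bigoplus_{i\ge0}B_i$ be a dg $S$-algebra with an additional grading by weights, preserved by the differential.
Then every $\A^1$-localizing invariant $E$ over $S$ inverts $B_0\to B$ and $B\to B_0$.
\end{lem}

\begin{proof}
The evaluations $B[t]\to B$ at $0$ and $1$ induce the same map on $E$, since both induce an inverse of $E(B)\to E(B[t])$.
Precompose them with the homomorphism $B\to B[t]$ sending $b\in B_i$ to $bt^i$.
We find that $B\to B_0\to B$ induces the identity on $E(B)$.
\end{proof}

\subsection{Redundant equations}

\begin{constr}\label{constr:H}
Let $E$ be an $\A^1$-localizing invariant over a commutative ring $S$.
Fix a sequence $F=(F_1,\dots,F_r)$ in $S$ and an element $G\in S$.
For an $S$-linear category $\sC$, put
\[ H(\sC)=\Fib\big(E(\sC\otimes_SS\modmod F)\to E(\sC\otimes_SS\modmod(F,G))\big). \]
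This is a localizing invariant over $S$, which we call the invariant \emph{attached to $(F;G)$}.
For a quasi-compact separated $S$-scheme $Y$ we write $H(Y)=H(\Perf(Y))$.
We say that $G$ is \emph{redundant} on $Y$ if it is a section of the ideal sheaf generated by $F_1,\dots,F_r$.
\end{constr}

\begin{lem}\label{lem:redundant}
Let $Y$ be a quasi-compact separated $S$-scheme.
\begin{enumerate}
\item If $G$ is redundant on $Y$, then $H(Y)=0$.
\item If $Y=Y_1\cup Y_2$ is a union of quasi-compact opens and $G$ is redundant on $Y_2$, then $H(Y)\to H(Y_1)$ is invertible.
\item If $Z\subset Y$ is a regular closed immersion of codimension $2$ and $G$ is redundant on $Z$, then $H(Y)\to H(\Bl_ZY)$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
The localization sequences of \cite{TT} are $S$-linear, so $H$ has the Mayer--Vietoris property for covers by two quasi-compact opens.
Thus (ii) follows from (i), applied to $Y_2$ and $Y_1\cap Y_2$.
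For the same reason it suffices to prove (i) for $Y=\Spec(T)$.
Write $G=\sum h_iF_i$ in $T$.
Replacing $\varepsilon_{r+1}$ by $\varepsilon_{r+1}-\sum h_i\varepsilon_i$ identifies $T\modmod(F,G)$ with $T\modmod(F,0)$, as algebras under $T\modmod F$.
Give the last generator weight $1$ and apply Lemma~\ref{lem:graded}.

For (iii), we use the semi-orthogonal decomposition of $\Perf(\Bl_ZY)$ into $\Perf(Y)$, embedded by pullback, and one copy of $\Perf(Z)$ (see \cite{Tho} and \cite[Thm.~C]{Kha}).
Both embeddings are $S$-linear by the projection formula.
Hence the cofibre of $H(Y)\to H(\Bl_ZY)$ is $H(Z)$, which vanishes by (i).
\end{proof}

\subsection{Nilpotent perturbations}

\begin{prop}\label{prop:perturb}
Let $C$ be a commutative ring, let $e,n\ge1$, and let $x\in C$ satisfy $x^n=0$.
Then every $\A^1$-localizing invariant $E$ over $C$ inverts
\[ C\to C[t]/(t^e+x)^n. \]
\end{prop}

\begin{proof}
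Put $T=C[t]$, $\tau=t^e$ and $\sigma=\tau+x$.
Consider the maps of dg $T$-algebras
\[ T\modmod\sigma^n\to T\modmod(x^n,\sigma^n)\to T\modmod(x^n,\sigma^n,\tau^n)\leftarrow T\modmod(x^n,\tau^n)\leftarrow T\modmod\tau^n. \]
We claim that $E$ inverts all four.
For the outer two, this follows from Lemma~\ref{lem:redundant}(i) because $x^n=0$.

For the inner two, view $T$ as an algebra over the polynomial ring $S=\Z[x,\tau]$.
Apply Construction~\ref{constr:H} to $E(-\otimes_ST)$ and to either $(x^n,\sigma^n;\tau^n)$ or $(x^n,\tau^n;\sigma^n)$.
We must show that $H(\Spec(S))=0$.
The element $G$ vanishes on $Z=\{x=\tau=0\}$, so Lemma~\ref{lem:redundant}(iii) allows us to replace $\Spec(S)$ by its blow-up in $Z$.
There, each of the pairs $(x,\sigma)$ and $(x,\tau)$ generates the invertible ideal $\mathcal I$ of the exceptional divisor.
Locally one member of the pair already generates $\mathcal I$, so the $n$th powers of the two members generate $\mathcal I^n$.
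As $G$ is a section of $\mathcal I^n$, it is redundant on the blow-up, and the claim follows.

Since $\sigma$ and $\tau$ are monic in $t$, the two ends of the diagram are quasi-isomorphic to $C[t]/(t^e+x)^n$ and $C[t]/t^{en}$.
Finally, $E$ inverts $C\to C[t]/t^{en}$ by Lemma~\ref{lem:graded}.
\end{proof}

\subsection{Two branches}

The next result is an excision statement in which a single explicit thickening suffices.

\begin{prop}\label{prop:branches}
Let $S$ be a commutative ring, $g\in S$, and $N>d\ge1$.
Put $F=v^d(v+g)\in S[v]$.
Then every $\A^1$-localizing invariant $E$ over $S$ sends the square
\[ \begin{tikzcd}
S[v]\modmod F \ar{r}\ar{d} & S[v]\modmod(F,v^N)\ar{d}\\
S\ar{r} & S\modmod(-g)^N
\end{tikzcd} \]
to a cartesian square.
Here the vertical maps send $v$ to $-g$ and the first Koszul generator to $0$.
\end{prop}

\begin{proof}
Replacing $E$ by $E(-\otimes_{\Z[g]}S)$, we may assume that $S$ is the polynomial ring $\Z[g]$.
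Let $H$ be the invariant over $S[v]$ attached to $(F;G)$, where $G=v^N$.
Let $Y=\Spec(S[v])$ and $\Gamma=\{v=-g\}\subset Y$.
The map on horizontal fibres factors as
\[ H(Y)\to H(\Gamma)\to\Fib\big(E(S)\to E(S\modmod(-g)^N)\big). \]
Since $F$ vanishes on $\Gamma$, the second map is invertible by Lemma~\ref{lem:graded}, with the first Koszul generator in weight $1$.
It remains to treat the first map.

Let $\widetilde Y$ be the blow-up of $Y$ in $\{g=v=0\}$, so that $H(Y)\simeq H(\widetilde Y)$ by Lemma~\ref{lem:redundant}(iii).
Its two charts are
\begin{align*}
Y_1&=\Spec(\Z[g,s]), & v&=gs, & F&=g^{d+1}s^d(s+1), & G&=g^Ns^N,\\
Y_2&=\Spec(\Z[v,s']), & g&=vs', & F&=v^{d+1}(1+s'), & G&=v^N.
\end{align*}
The subscheme $\Gamma$ lifts to the closed subscheme $\{s=s'=-1\}$ of $\widetilde Y$.
It is contained in $W=Y_1\cap Y_2=\Spec(\Z[g,s^{\pm1}])$.
As $N\ge d+1$, the formulas show that $G$ is redundant on $\widetilde Y\setminus\Gamma$.
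Hence $H(\widetilde Y)\simeq H(W)$ by Lemma~\ref{lem:redundant}(ii), and we need to show that $H(W)\to H(\Gamma)$ is invertible.

Put $c=s+1$, and let $H'$ be the invariant over $S[c]$ attached to $(g^{d+1}c;g^N)$.
On $W$ these two elements differ from $F$ and $G$ by units, so $H$ and $H'$ agree on $W$-schemes.
The chart $Y_1$ is covered by $W$ and $\{c\ne0\}$, and $g^N$ is redundant on the latter.
Thus $H'(Y_1)\simeq H'(W)$.

We are reduced to the map $H'(Y_1)\to H'(\Gamma)$, which is induced by setting $c=0$ in
\[ S[c]\modmod(g^{d+1}c)\to S[c]\modmod(g^{d+1}c,\,g^N). \]
Give $c$ and $\varepsilon_1$ weight $1$, and give $S$ and $\varepsilon_2$ weight $0$.
Setting $c=0$ respects the weights and is an isomorphism in weight $0$.
We conclude by Lemma~\ref{lem:graded}.
\end{proof}

\begin{cor}\label{cor:MV}
Let $g\in S$ be a non-zero-divisor and $E$ an $\A^1$-localizing invariant over $S$.
Then there is an isomorphism
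\[ E(S\times_{S/g}S)\simeq E(S)\times_{E(S/g^2)}E(S). \]
For an ideal $J$ containing $g$, the square
\[ \begin{tikzcd}
E(S\times_{S/g}S) \ar{r}\ar{d} & E(S)\ar{d}\\
E(S)\ar{r} & E(S/J)
\end{tikzcd} \]
is cartesian if and only if $E$ inverts $S/g^2\to S/J$.
\end{cor}

\begin{proof}
Put $F=v(v+g)$.
Then $v\mapsto(0,-g)$ identifies $S[v]/F$ with $S\times_{S/g}S$.
Consider the commutative diagram of dg algebras
\[ \begin{tikzcd}
S[v]\modmod F \ar{r}\ar{d}{v\mapsto-g} & S[v]\modmod(F,v^2)\ar{r}{v\mapsto0}\ar{d}{v\mapsto-g} & S\ar{d}\\
S\ar{r} & S/g^2\ar{r} & S/J.
\end{tikzcd} \]
By Proposition~\ref{prop:branches}, $E$ sends the left square to a cartesian square.
The upper middle term is isomorphic to $S[v]\modmod(gv,v^2)$.
This algebra is graded, with $v$, $\varepsilon_1$, $\varepsilon_2$ of weights $1$, $1$, $2$, and its weight $0$ part is $S$.
Therefore $E$ inverts its unit map and the upper right arrow.
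Both assertions follow.
\end{proof}

\section{Homotopy K-theory with coefficients}\label{sec:coeff}

\subsection{Bounded derived categories}

\begin{lem}\label{lem:Db}
Let $R\to C$ be a map of commutative rings, where $C$ is artinian local with residue field $\kappa$.
\begin{enumerate}
\item Let $B$ be a commutative $R$-algebra which is perfect or free as an $R$-module.
Then $\Db(C)\otimes_RB$ is equivalent to the thick subcategory of $\D(C\otimes_RB)$ generated by $\kappa\otimes_RB$.
This subcategory contains $M\otimes_RB$ for every finitely generated $C$-module $M$.
\item The length of modules induces an isomorphism $\KH_0(\Db(C))\simeq\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\kappa$ generates $\Db(C)$ as a thick subcategory.
For (i) it is thus enough to see that the evident functor $\Db(C)\otimes_RB\to\D(C\otimes_RB)$ is fully faithful on the generator.
This amounts to the invertibility of
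\[ \RHom_C(\kappa,\kappa)\otimes_RB\to\RHom_C(\kappa,\kappa\otimes_RB). \]
For perfect $B$ this is clear.
For free $B$ it holds because $\kappa$ has a resolution by finite free $C$-modules.

For (ii), note that a finitely generated $C[\Delta^j]$-module has a finite filtration by $\kappa[\Delta^j]$-modules, and that these are perfect over $\kappa[\Delta^j]$.
So (i) gives $\Db(C)\otimes_\Z\Z[\Delta^j]\simeq\Db(C[\Delta^j])$.
The nonconnective K-theory of this category is the G-theory of $C[\Delta^j]$, since noetherian abelian categories have no negative K-groups \cite{Sch}.
The claim now follows from Quillen's homotopy invariance and d\'evissage theorems for G-theory \cite{Qui}.
\end{proof}

\subsection{The diagonal}

\begin{lem}\label{lem:diagonal}
Let $g$ be a non-zero-divisor in a commutative ring $O$, and write $O_n=O/g^n$.
If $n<m$, then the diagonal bimodule $O_n$ belongs to the thick subcategory of $\D(O_m\otimes_OO_n)$ generated by $O_n\otimes_OO_n$.
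\end{lem}

\begin{proof}
For $j\in\{n,m\}$, we model $O_j\otimes_OO_n$ by $\Lambda_j=(O\modmod g^j)\otimes_OO_n$.
This is the exterior algebra over $O_n$ on one generator $\eta_j$, with zero differential.
The map $\Lambda_m\to\Lambda_n$ sends $\eta_m$ to $g^{m-n}\eta_n$, and $\eta_j$ acts by zero on the diagonal.
The diagonal has the semifree resolution
\[ P_j=\bigoplus_{i\ge0}\Lambda_j\,z_i,\qquad|z_i|=2i,\qquad dz_0=0,\qquad dz_i=\eta_jz_{i-1}\quad(i>0). \]
The formula $\varphi(z_i)=g^{i(m-n)}z_i$ defines a $\Lambda_m$-linear chain map $\varphi:P_m\to P_n$, compatible with the augmentations to $O_n$.
Since $m>n$ and $g^n=0$ in $O_n$, we have $\varphi(z_i)=0$ for $i\ge n$.
Hence $\varphi$ factors through the dg submodule $Q\subset P_n$ spanned by $z_0,\dots,z_{n-1}$.
It follows that $O_n$ is a retract of $Q$ in $\D(\Lambda_m)$.
But $Q$ is a finite extension of shifts of $\Lambda_n$.
\end{proof}

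\subsection{The rank}

\begin{notation}\label{notat:cases}
We treat two situations at once.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $R=O=\Z$ and $g=p$.
\item $R=k$ is a field of characteristic $p$, $O=k[y]$ and $g=y^e-a$.
Here $e$ is a power of $p$, and $a\in k$ is not an $e$th power.
\end{enumerate}
In both cases the rings $O_n=O/g^n$ are artinian local with a common residue field $\kappa$, and their finitely generated modules are perfect over $R$.
Let $\delta$ be the Euler characteristic of $\kappa\otimes_R\kappa$ over $\kappa$.
In case (a) we have $\delta=0$.
In case (b), $\delta=[\kappa:k]$ is divisible by $p$.
\end{notation}

\begin{constr}\label{constr:rank}
Restriction of scalars $\Db(O_m)\to\Perf(R)$ and reduction to $\kappa$ give functors
\[ \Db(O_m)\otimes_RO_n\to\Perf(O_n)\to\Perf(\kappa). \]
We denote the induced homomorphism by
\[ \rk:\KH_0(\Db(O_m)\otimes_RO_n)\to\KH_0(\kappa)=\Z. \]
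It is compatible with the maps $O_{n+1}\to O_n$.
\end{constr}

\begin{thm}\label{thm:rank}
Let $m,n\ge1$.
The image of $\rk$ on $\KH_0(\Db(O_m)\otimes_RO_n)$ is $\Z$ if $n<m$, and $\delta\Z$ if $n\ge m$.
\end{thm}

The second case rests on the following lemma.

\begin{lem}\label{lem:absorb}
Let $n\ge m$, let $\sC$ be an $O_m$-linear category, and let $E$ be an $\A^1$-localizing invariant over $R$.
Then $E(\sC)\to E(\sC\otimes_RO_n)$ is invertible.
\end{lem}

\begin{proof}
We must show that the $\A^1$-localizing invariant $E(\sC\otimes_{O_m}-)$ over $O_m$ inverts $O_m\to O_m\otimes_RO_n$.
In case (a) the target is $O_m\modmod p^n=O_m\modmod0$, so Lemma~\ref{lem:graded} applies.
In case (b), let $x\in O_m$ be the class of $g$, and put $t=1\otimes y-y\otimes1$.
Because $e$ is a power of $p$, we have $1\otimes g=t^e+x$.
Therefore
\[ O_m\otimes_kO_n=O_m[t]/(t^e+x)^n. \]
As $x^n=0$, Proposition~\ref{prop:perturb} applies.
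\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Suppose that $n\ge m$.
By Lemmas~\ref{lem:absorb} and \ref{lem:Db}(ii), the group $\KH_0(\Db(O_m)\otimes_RO_n)$ is generated by the class of $\kappa\otimes_RO_n$.
This class has rank $\delta$.

Suppose that $n<m$.
By Lemma~\ref{lem:Db}(i) we may view $\Db(O_m)\otimes_RO_n$ as a thick subcategory of $\D(O_m\otimes_RO_n)$ containing $O_n\otimes_RO_n$.
The functor to $\Perf(O_n)$ is then restriction of scalars to the second factor.
This subcategory also contains $O_n\otimes_OO_n$.
Indeed, in case (a) there is nothing to prove, and in case (b) this bimodule is the cone of $1\otimes y-y\otimes1$ acting on $O_n\otimes_kO_n$.
Restricting scalars along $O_m\otimes_RO_n\to O_m\otimes_OO_n$, we deduce from Lemma~\ref{lem:diagonal} that the subcategory contains the diagonal $O_n$.
The diagonal has rank $1$.
\end{proof}

\section{Invariants of stable \texorpdfstring{$\infty$}{oo}-categories}\label{sec:absolute}

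In this section $E_m=\KH(\Db(\Z/p^m)\otimes_\bS-)$.

\subsection{Moore spectra}

We use the following special case of \cite[Thms.~1.1 and 1.2]{Bur}.

\begin{thm}[Burklund]
For every prime $p$ and every $n\ge3$, the Moore spectrum $\bS/p^n$ admits the structure of an $\mathcal E_1$-ring.
\end{thm}

\begin{cor}\label{cor:section}
Let $\sD$ be a $\Z$-linear category and $n\ge3$.
Then the canonical functor
\[ \sD\otimes_\bS\Z/p^n\to\sD\otimes_\Z\Z/p^n \]
has a section, which is linear for the action of $\Z$ through $\sD$.
\end{cor}

\begin{proof}
Choose an $\mathcal E_1$-ring structure on $M=\bS/p^n$.
Truncation is a map of $\mathcal E_1$-rings $M\to\pi_0(M)=\Z/p^n$.
It gives maps of $\mathcal E_1$-algebras over $\Z$
\[ \Z\otimes_\bS M\to\Z\otimes_\bS\Z/p^n\to\Z/p^n. \]
The composite is invertible, because the homology of $M$ is $\Z/p^n$ in degree $0$ and the map is unital.
Now apply $\sD\otimes_\Z-$, and note that $\sD\otimes_\Z(\Z\otimes_\bS\Z/p^n)\simeq\sD\otimes_\bS\Z/p^n$.
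\end{proof}

\subsection{Failure of excision}

Composing the functor of Corollary~\ref{cor:section}, which is defined for every $n\ge1$, with Construction~\ref{constr:rank} gives homomorphisms
\[ \rk:\pi_0E_m(\Z/p^n)\to\Z. \]
They are compatible with the reduction maps in $n$.

\begin{thm}\label{thm:absolute rank}
Let $m\ge4$.
Then $\rk:\pi_0E_m(\Z/p^n)\to\Z$ is zero for $n\ge m$ and surjective for $n<m$.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:rank} in case (a).
For $n=m-1\ge3$, the second follows from that theorem and Corollary~\ref{cor:section}.
A class of rank $1$ over $\Z/p^{m-1}$ reduces to a class of rank $1$ over $\Z/p^n$ for every smaller $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:absolute rank}, the cokernel of $\pi_0E_m(\Z/p^m)\to\pi_0E_m(\Z/p^n)$ surjects onto $\Z$ for every $n<m$.
This proves (i).
It also shows that $E_4$ inverts neither $\Z/p^4\to\Z/p^2$ nor $\Z/p^4\to\F_p$.

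Apply Corollary~\ref{cor:MV} to the restriction of $E_4$ to $\Z$-linear categories, with $S=\Z$ and $g=p^2$.
Taking $J=(p^2)$ gives (ii).
The square in (iii) is
\[ \begin{tikzcd}
\Spec(\F_p\times\F_p) \ar{r}\ar{d} & \Spec(\Z\times\Z)\ar{d}\\
\Spec(\F_p)\ar{r} & X.
\end{tikzcd} \]
Its image under $E_4$ is cartesian if and only if $E_4(X)\to E_4(\Z)\times_{E_4(\F_p)}E_4(\Z)$ is invertible.
Corollary~\ref{cor:MV} with $J=(p)$ shows that it is not.
\end{proof}

\begin{rem}
Let $\sU_\bS$ be the universal finitary $\A^1$-localizing invariant over $\bS$.
Then the tower $\{\sU_\bS(\Z/p^n)\}_n$ is not even isomorphic to a constant pro-object.
If it were, then for some $n$ the map $\sU_\bS(\Z/p^n)\to\sU_\bS(\F_p)$ would factor through the reduction map from $\sU_\bS(\Z/p^m)$, for every $m$.
For $m>\max(n,3)$ this contradicts Theorem~\ref{thm:absolute rank}.
\end{rem}

\section{Invariants of linear categories}\label{sec:linear}

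\subsection{Inseparable points}

Let $k$, $e$, $a$ and $g=y^e-a$ be as in Notation~\ref{notat:cases}(b), so that $O_n=k[y]/g^n$.
Put
\[ E^k_m=\KH(\Db(O_m)\otimes_k-). \]
By Theorem~\ref{thm:rank},
\begin{equation}\label{eq:not inverted}
E^k_m\text{ does not invert }O_N\to O_n\text{ whenever }n<m\le N.
\end{equation}

\begin{prop}\label{prop:distinct}
The objects $\sU(O_n)$, for $n\ge1$, are pairwise non-isomorphic.
\end{prop}

\begin{proof}
Write $M_n=\sU(O_n)$.
By Lemma~\ref{lem:absorb}, the unit of $M_j$ induces an isomorphism $M_i\to M_i\otimes M_j$ whenever $i\le j$.
Let $n<m$, and let $r:M_m\to M_n$ be the reduction map.
The cases $(i,j)=(m,m)$ and $(n,m)$ identify $r$ with $M_m\otimes r$.

Suppose that $M_m$ and $M_n$ are abstractly isomorphic.
The case $(n,n)$ then shows that $M_m\to M_m\otimes M_n$ is invertible.
This map is the composite of the isomorphism $M_m\to M_m\otimes M_m$ with $M_m\otimes r$.
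So $r$ is invertible.
Since $E^k_m$ factors through $\sU$, this contradicts \eqref{eq:not inverted}.
\end{proof}

\subsection{A plane curve}

We now transport the obstruction from an inseparable point to a rational one.

\begin{constr}\label{constr:curve}
Put
\[ F=u^e-av^e+v^{e+1},\qquad X=\Spec(k[u,v]/F),\qquad B_N=k[u,v]/(F,v^N). \]
As $F$ is monic in $u$, the sequence $(F,v^N)$ is regular, and $B_N$ is a finite local $k$-algebra with residue field $k$.
The blow-up of the plane at the origin has charts
\begin{align*}
U_1&=\Spec(k[y,v]), & u&=yv, & F&=v^e(v+g),\\
U_2&=\Spec(k[u,z]), & v&=zu, & F&=u^e\theta,\qquad\theta=1-az^e+uz^{e+1}.
\end{align*}
The complement of $U_1$ is $\{z=0\}\subset U_2$, and $\theta=1$ there.
Hence the strict transform of $X$ is $\{v=-g\}\subset U_1$, which is the affine line $\Spec(k[y])$.
This is the blow-up of $X$ at the origin.
The scheme-theoretic preimage of the origin is $\Spec(O_1)$, and that of $\Spec(B_N)$ is $\Spec(O_N)$.
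Since $X$ is a plane curve which is integral away from the origin, it is integral.
\end{constr}

\begin{prop}\label{prop:curve}
Let $E$ be an $\A^1$-localizing invariant over $k$, and let $N>e$.
\begin{enumerate}
\item The following square is cartesian:
\[ \begin{tikzcd}
E(X) \ar{r}\ar{d} & E(B_N)\ar{d}\\
E(k[y])\ar{r} & E(O_N).
\end{tikzcd} \]
\item $E$ inverts $B_N\to k$ if and only if it inverts $O_N\to O_{e+1}$.
\item $E$ sends the square of the blow-up of $X$ at the origin to a cartesian square if and only if it inverts $O_{e+1}\to O_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be the invariant over $k[u,v]$ attached to $(F;v^N)$.
The upper horizontal fibre in (i) is $H(\A^2_k)$.
The element $v^N$ vanishes at the origin.
On $U_2$ it equals $z^Nu^N$, so it is redundant on $\{\theta\ne0\}$.
This open and $U_1$ cover the blow-up.
By Lemma~\ref{lem:redundant}(iii) and (ii), the map $H(\A^2_k)\to H(U_1)$ is invertible.
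Proposition~\ref{prop:branches}, with $S=k[y]$ and $d=e$, says that restriction to the strict transform identifies $H(U_1)$ with the lower horizontal fibre.
This proves (i).

The algebra $B_{e+1}=k[u,v]/(u^e-av^e,v^{e+1})$ is graded, so $E$ inverts $B_{e+1}\to k$.
Comparing the squares (i) for $N$ and for $e+1$ gives
\[ \Fib\big(E(B_N)\to E(B_{e+1})\big)\simeq\Fib\big(E(O_N)\to E(O_{e+1})\big), \]
whence (ii).
Finally, the image of the blow-up square is the composite of the square (i) for $N=e+1$ with
\[ \begin{tikzcd}
E(B_{e+1}) \ar{r}{\sim}\ar{d} & E(k)\ar{d}\\
E(O_{e+1})\ar{r} & E(O_1).
\end{tikzcd} \]
This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For the first three parts, take $e=p$.
Part (i) is Proposition~\ref{prop:distinct}.
By \eqref{eq:not inverted} and Proposition~\ref{prop:curve}, the invariant $E^k_{p+2}$ does not invert $B_{p+2}\to k$, and $E^k_2$ does not send the blow-up square to a cartesian square.
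Both invariants factor through $\sU$, so (ii) and (iii) follow.

For (iv), let $K$ be the residue field of a closed point of $Y$, and choose a power $e$ of $p$ with $e>[K:k]$.
The polynomial $y^e-a$ is irreducible over $k$, so $a$ is not an $e$th power in $K$.
Put $Y'=Y\times_k\Spec(B_{e+2})$, and consider the invariant $E=E^K_{e+2}(-\otimes_kK)$ over $k$.
Since $Y_K$ has a $K$-point, the map $E(Y')\to E(Y)$ has
\[ E^K_{e+2}(B_{e+2}\otimes_kK)\to E^K_{e+2}(K) \]
as a retract.
The latter is not invertible, by \eqref{eq:not inverted} and Proposition~\ref{prop:curve}(ii) applied over $K$.
\end{proof}

\begin{rem}
Unlike those of Theorem~\ref{thm:A}, these obstructions are torsion.
For example, let $M$ be the fibre of $\sU(B)\to\sU(k)$ in Theorem~\ref{thm:B}(ii), and let $L=k(a^{1/p})$.
The algebra $B\otimes_kL$ is graded, with $u-a^{1/p}v$ of weight $p+1$ and $v$ of weight $p$.
Hence $M\otimes\sU(L)=0$.
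By extension and restriction of scalars, multiplication by $p$ on $M$ factors through $M\otimes\sU(L)$.
Thus $M$ is a nonzero motive which is killed by $p$ and vanishes over a purely inseparable extension.
\end{rem}

\subsection{Noetherian bases}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose first that $R$ is a finite product of fields with an imperfect factor $k$.
Then $O_2\to O_1$ is a square-zero extension of finite projective $R$-algebras.
By \eqref{eq:not inverted}, it is not inverted by $E^k_2(-\otimes_Rk)$.

Suppose now that $R$ is not a finite product of fields.
By Nakayama's lemma there is a maximal ideal $\mathfrak m$ with $\mathfrak m\ne\mathfrak m^2$; let $\kappa=R/\mathfrak m$.
Choose an ideal $I$ with $\mathfrak m^2\subseteq I\subset\mathfrak m$ and $\dim_\kappa(\mathfrak m/I)=1$, and choose $x\in\mathfrak m\setminus I$.
Put
\[ C=R/I,\qquad R_n=R[t]/(t^2+x)^n,\qquad E=\KH(\Db(C)\otimes_R-). \]
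We show that $E$ does not invert the square-zero extension $R_2\to R_1$.
Since $x^2=0$ in $C$, Proposition~\ref{prop:perturb} shows that $E$ inverts $R\to R_2$.
By Lemma~\ref{lem:Db}(ii), the image of $\pi_0E(R_2)$ in $\pi_0E(R_1)$ is therefore generated by the class of $\kappa\otimes_RR_1$.

The ring $C'=C\otimes_RR_1$ is local of length $4$, with maximal ideal $(t)$, and $\kappa\otimes_RR_1=C'/t^2$.
The composite of the evident maps of complexes
\[ \big[C'/t^2\xrightarrow{\,t\,}C'/t^3\big]\to\big[C'/t^2\xrightarrow{\,t\,}C'/t^2\big]\to\kappa \]
is a quasi-isomorphism.
So $\kappa$ lies in the thick subcategory generated by $C'/t^2$.
By Lemma~\ref{lem:Db}, it follows that $\Db(C)\otimes_RR_1\simeq\Db(C')$ and that $\pi_0E(R_1)\simeq\Z$ via the length.
The image of $\pi_0E(R_2)$ is then $2\Z$.
\end{proof}

\end{document}
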